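\documentclass{amsart}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Weighted Hardy inequalities with tame kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} The two-weight $L^p\to L^q$ inequality is characterized, for $1<p,q<\infty$ and arbitrary locally finite measures, for every positive integral operator on the line whose kernel is tame. Any non-negative kernel that can be written using finitely many algebraic operations, exponentials, logarithms and definitions by cases is tame. So is any non-negative kernel definable in an o-minimal structure. No monotonicity, doubling or Oinarov condition is imposed, and the kernel may be singular along curves.

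When $p\le q$ it is enough to test the operator and its adjoint on powers of truncated rows and columns of the kernel. When $p<q$ a single condition of Muckenhoupt type is enough. When $q<p$ the same test functions are used, finitely many at a time.

The proof passes to a doubly stochastic normal form, in which the indices no longer appear.
\end{abstract}

\maketitle

\section{Introduction: Hardy Operators with Kernels}

The weights that make Hardy's operator bounded from one Lebesgue space to another have been known for decades; see \cite{Muck} and the references in \cite{Sin}. Sinnamon \cite{Sin} has shown that this one problem, written in a normal form, accounts for the operators that integrate over a totally ordered family of sets. Much less is known once a kernel is placed under the integral sign. The problem is then to decide, for a given $k\ge0$, which measures $\lambda$ and $\mu$ satisfy
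\begin{equation}\label{main}
\bigg(\int\bigg(\int k(y,s)f(s)\,d\lambda(s)\bigg)^q\,d\mu(y)\bigg)^{1/q}
\le C\bigg(\int f^p\,d\lambda\bigg)^{1/p},\quad f\ge0.
\end{equation}
The usual inequality, with a weight $w$ on the left and a weight $v$ on the right, is the case $d\mu=w\,dy$, $d\lambda=v^{1-p'}ds$. An unrestricted $k$ can imitate any non-negative matrix, so some hypothesis is needed. What has been sought is a hypothesis weak enough to admit the kernels that actually occur. See, for example, the introduction to \cite{OTK}.

So far, kernels have been treated one family at a time. Those modelled on Riemann-Liouville integrals of order at least one were studied by Mart\'in-Reyes and Sawyer 1989, Bloom and Kerman 1991, Oinarov 1993, Stepanov 1994, Lai 1999, and Oinarov 2007. See \cite{MRS,BK,O93,St,Lai,O07}. Operators with two variable limits of integration were studied by Heinig and Sinnamon 1998, in \cite{HS}. Kernels that blow up on the diagonal, subject to a doubling condition, require quite different methods, due to Sawyer 1988, Lorente 1997, and Verbitsky and Wheeden 1998. See \cite{Saw,Lor,VW}, and see \cite{ARS} for the related Hardy inequality on trees. For the Laplace transform, Bloom 1992 found a criterion when one of the weights is doubling. See \cite{Bloom}. As far as we know, none of these results gives a criterion, for general weights, for kernels as simple as
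\[
e^{-\sqrt{|y-s|}},\qquad e^{ys}(y-s)_+^{-1/2},\qquad |y-s|^{-1/2}e^{-(y-s)^2}.
\]

Our purpose is to solve the problem for all such kernels at once. We introduce \emph{tame} kernels and show that every non-negative kernel given by a finite formula in algebraic functions, exponentials and logarithms is tame. For a tame kernel and $1<p\le q<\infty$, we prove that (\ref{main}) holds if and only if it holds for the functions
\[
f(s)=k(x,s)^{p'-1}\chi_J(s),\quad x\text{ a point and }J\text{ an interval},
\]
and the dual inequality holds for the corresponding functions built from the columns of $k$. There is a simpler criterion when $p<q$ and a corresponding one when $1<q<p$. For the families listed above the older criteria often need fewer test functions. The point here is that a single criterion serves for every tame kernel, including those that behave like different families in different parts of the plane.

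The proof has three steps. A tame kernel is cut into parts, each satisfying one four-point inequality on a totally ordered family of intervals. An extremal function is then used to make such a part doubly stochastic, which removes $p$ and $q$ from the problem. Finally, each point of the plane is viewed as a chord, and we compare the mass of the chords that cross it on the left with the mass of those that cross it on the right. The outcome of this comparison decides whether it is the rows or the columns that detect the norm. This last step, Theorem \ref{cross}, is the heart of the paper.

We do not treat $q\le1$ or kernels that change sign, and we make no attempt to find good constants. For $q<p$ our criterion is of the discrete type found in \cite{Lai,HHL}; we have not put it in integral form.

The two classes of kernels and the main theorem are presented in Section \ref{S2}, together with examples. Doubly stochastic kernels are studied in Section \ref{S3} and the results are applied to operator norms in Section \ref{S4}. Section \ref{S5} completes the proof and shows that neither tameness nor the second testing condition can be omitted.

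\subsection{Notation and basic tools}

Throughout, $1<p,q<\infty$, a prime denotes the conjugate index, and $1/r=\max(0,1/q-1/p)$. An interval may be of any type and may be a single point. A \emph{rectangle} is a product of two intervals.

Let $Y$ and $S$ be open intervals carrying Borel measures $\mu$ and $\lambda$, respectively, that are finite on compact subsets. A \emph{kernel} is a Borel function $k:Y\times S\to[0,\infty)$, extended by zero to $\mathbb R^2$. Its \emph{rows} are the functions $k(y,\cdot)$ and its \emph{columns} are the functions $k(\cdot,s)$. For non-negative $f$ and $g$ set
\[
Kf(y)=\int k(y,s)f(s)\,d\lambda(s),\qquad K^*g(s)=\int k(y,s)g(y)\,d\mu(y).
\]
The least $C\in[0,\infty]$ in (\ref{main}) is denoted $\|K\|$. It is also the norm of $K^*:L^{q'}_\mu\to L^{p'}_\lambda$. The operator with kernel $k\chi_E$ is denoted $K_E$.

If $\nu$ is a finite Borel measure on $\mathbb R$ and $\varepsilon>0$, then
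\begin{equation}\label{tails}
\nu\{x:\nu[x,\infty)<\varepsilon\}\le\varepsilon\quad\mbox{and}\quad
\nu\{x:\nu(-\infty,x]<\varepsilon\}\le\varepsilon,
\end{equation}
because each of the two sets is a nested union of half lines of measure less than $\varepsilon$. The \emph{quantile function} of a probability measure $\nu$ is $Q(\xi)=\inf\{x:\nu(-\infty,x]\ge\xi\}$. It is non-decreasing and carries Lebesgue measure on $(0,1)$ to $\nu$.

\section{Two Classes of Kernels}\label{S2}

\subsection{Monge Kernels}

\begin{definition} A Borel set $\Omega\subseteq\mathbb R^2$ is a \emph{Hardy set} if $(z,t)\in\Omega$ whenever $(y,s)\in\Omega$, $z\ge y$ and $t\le s$. Let $D\ge1$. A kernel $k$ is \emph{$D$-Monge on $\Omega$} if it vanishes off $\Omega$ and
\begin{equation}\label{M}
k(y,s)k(z,t)\le D\,k(y,t)k(z,s)
\end{equation}
whenever $y\le z$, $s\le t$ and $(y,t)\in\Omega$.
\end{definition}

The sections $B(y)=\{s:(y,s)\in\Omega\}$ of a Hardy set are totally ordered, as are the values of a core map in \cite{Sin}, and the Hardy kernel $\chi_\Omega$ is $1$-Monge on $\Omega$. The name is taken from the Monge arrays of combinatorial optimization; see \cite{BKR}. When $\Omega=\mathbb R^2$ and $D=1$, condition (\ref{M}) is total positivity of order two with one variable reflected; see \cite{Karlin}. The essential case for us is $\Omega=\{s<y\}$. There it helps to think of $(y,s)$ as a chord joining $s$ to $y$. Then (\ref{M}) compares two crossing chords with the two nested chords that have the same endpoints.

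Two invariance properties follow from the definition. A $D$-Monge kernel remains so when it is multiplied by non-negative functions of $y$ and of $s$. Also, if $k$ is $D$-Monge on $\Omega$ then
\begin{equation}\label{dagger}
k^\dagger(y,s)=k(-s,-y)\quad\mbox{is $D$-Monge on}\quad\Omega^\dagger=\{(y,s):(-s,-y)\in\Omega\}.
\end{equation}

\subsection{Tame Kernels}

A \emph{band} is a set $\{(y,s):y\in I,\ a(y)<s<b(y)\}$, where $I$ is an open interval and $a<b$ are continuous, monotone functions from $I$ to $[-\infty,\infty]$. An \emph{arc} is either a rectangle with at least one side reduced to a point or the graph of a continuous, strictly monotone function on an interval.

\begin{definition}\label{tame} A kernel $k$ is \emph{$(N,D)$-tame} if it vanishes outside the union of $N$ disjoint bands and arcs in $Y\times S$, called its \emph{pieces}, such that:
\begin{enumerate}[label=\rm({\Roman*})]
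\item (Local boundedness) $k$ is bounded on each compact subset of each piece;
\item\label{sign} (Constant sign) for each band, either (\ref{M}) holds for all rectangles $[y,z]\times[s,t]$ contained in the band, or
\begin{equation}\label{Mrev}
k(y,t)k(z,s)\le D\,k(y,s)k(z,t)
\end{equation}
holds for all of them.
\end{enumerate}
It is \emph{tame} if it is $(N,D)$-tame for some $N$ and $D$.
\end{definition}

Nothing is assumed about the behaviour of $k$ near the boundary of a piece.

\subsection{The Norm of an Operator with a Tame Kernel}

\begin{definition} A \emph{row test} is a function $c\,k(x,\cdot)^{p'-1}\chi_J$ and a \emph{column test} is a function $c\,k(\cdot,t)^{q-1}\chi_I$. Here $c\ge0$, $x$ and $t$ are points, and $I$ and $J$ are intervals. Set
\begin{align*}
T(k)&=\sup\Big\{\big\|\max_iK\phi_i\big\|_{L^q_\mu}:\ \phi_1,\dots,\phi_n\text{ row tests},\ \sum_i\|\phi_i\|_{L^p_\lambda}^p\le1\Big\},\\
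T^*(k)&=\sup\Big\{\big\|\max_iK^*\phi_i\big\|_{L^{p'}_\lambda}:\ \phi_1,\dots,\phi_n\text{ column tests},\ \sum_i\|\phi_i\|_{L^{q'}_\mu}^{q'}\le1\Big\}.
\end{align*}
\end{definition}

If $p\le q$ then one test at a time is enough, since $\|\max_iK\phi_i\|_{L^q_\mu}^q\le\sum_i\|K\phi_i\|_{L^q_\mu}^q$ and $\sum_i\|\phi_i\|_{L^p_\lambda}^q\le1$. So in that case
\begin{align*}
T(k)&=\sup_{x,J}\bigg(\int\bigg(\int_Jk(y,s)k(x,s)^{p'-1}d\lambda(s)\bigg)^qd\mu(y)\bigg)^{\frac1q}\bigg(\int_Jk(x,s)^{p'}d\lambda(s)\bigg)^{-\frac1p},\\
T^*(k)&=\sup_{t,I}\bigg(\int\bigg(\int_Ik(y,s)k(y,t)^{q-1}d\mu(y)\bigg)^{p'}d\lambda(s)\bigg)^{\frac1{p'}}\bigg(\int_Ik(y,t)^{q}d\mu(y)\bigg)^{-\frac1{q'}},
\end{align*}
where each supremum is over those choices for which the last integral is positive and finite. If $q<p$, the sharpness of H\"older's inequality shows that $T(k)^r$ is the supremum of $\sum_i\|\chi_{Y_i}K\phi_i\|_{L^q_\mu}^r$ over all finite families of disjoint Borel sets $Y_i$ and row tests $\phi_i$ of norm one.

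\begin{definition} Let $\Delta=(7D)^{30}$. A compact rectangle $R=I\times J$ is \emph{flat} if $k(y,s)k(z,t)\le\Delta\,k(y,t)k(z,s)$ for all $y,z\in I$ and $s,t\in J$, in any order. Set
\[
A(R)=\bigg(\int_I\bigg(\int_Jk(y,s)^{p'}\,d\lambda(s)\bigg)^{q/p'}d\mu(y)\bigg)^{1/q}.
\]
For an $(N,D)$-tame kernel, $A(k)$ is the supremum of $A(R)$ over all flat rectangles that lie in a single piece.
\end{definition}

For the Hardy kernel $\chi_{\{s<y\}}$, every compact rectangle in $\{s<y\}$ is flat, $A(R)=\mu(I)^{1/q}\lambda(J)^{1/p'}$, and $A(k)$ is the Muckenhoupt constant. Here is our main result.

\begin{theorem}\label{mainthm} Let $k$ be an $(N,D)$-tame kernel and let $\lambda$ and $\mu$ be locally finite. There is a constant $C$, depending only on $p$, $q$ and $D$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{mi} If $1<p,q<\infty$, then
\[
\max(T(k),T^*(k))\le\|K\|\le CN\max(T(k),T^*(k)).
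\]
\item\label{mii} If $1<p<q<\infty$, then
\[
\Delta^{-1}A(k)\le T(k)\le\|K\|\le CNA(k).
\]
\end{enumerate}
\end{theorem}

It is proved in Section \ref{S5}. Observe that the constants involve neither the measures nor the size of $k$ and its derivatives.

\subsection{Recognizing Tame Kernels}

For a smooth kernel it is only necessary to examine the sign of one derivative.

\begin{example}\label{smooth} If $k$ is positive and $C^2$ on a band, then for each rectangle $[y,z]\times[s,t]$ in the band,
\begin{equation}\label{mixed}
\log\frac{k(y,s)k(z,t)}{k(y,t)k(z,s)}=\int_y^z\int_s^t\partial_1\partial_2\log k.
\end{equation}
So \ref{sign} holds with $D=1$ if $\partial_1\partial_2\log k$ does not change sign there. For instance, let $k(y,s)=e^{ys}(y-s)^{\alpha-1}$ for $s<y$, where $0<\alpha<1$, and let $k=0$ otherwise. Then $\partial_1\partial_2\log k=1-(1-\alpha)(y-s)^{-2}$. The line $y-s=\sqrt{1-\alpha}$ and the two bands it separates show that $k$ is $(3,1)$-tame.

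In a band of this kind, a rectangle is flat exactly when the integral of $|\partial_1\partial_2\log k|$ over it is at most $\log\Delta$. Such a rectangle can be cut into a bounded number of rectangles over which the integral is at most one, so only these need be used in $A(k)$.
\end{example}

The finite decomposition found in the example exists for general reasons. An \emph{o-minimal structure} is a collection of subsets of the spaces $\mathbb R^n$ that contains the semialgebraic sets, is closed under Boolean operations, products and projections, and contains no subsets of $\mathbb R$ other than finite unions of intervals. Its members, and the functions whose graphs are members, are called \emph{definable}. Wilkie \cite{Wilkie} proved that there is such a structure in which the exponential function is definable. Every function built in finitely many steps from algebraic functions, real powers, exponentials and logarithms, with cases distinguished by inequalities between such functions, is then definable. By \cite{Sp}, one may also allow antiderivatives of continuous definable functions of one variable, such as the error function.

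We use the cell decomposition theorem, \cite[Section 4]{DM}: Given finitely many definable sets and functions on $\mathbb R^n$, there is a finite partition of $\mathbb R^n$ into definable $C^2$ cells such that each set is a union of cells and each function is $C^2$ on each cell. The cells are the graphs of, and the regions between, finitely many ordered definable $C^2$ functions (and $\pm\infty$) over the cells of a partition of $\mathbb R^{n-1}$ of the same kind.

\begin{theorem}\label{omin} Every kernel definable in an o-minimal structure is $(N,1)$-tame for some $N$. If the kernel depends definably on a parameter $\alpha\in\mathbb R^d$, then $N$ may be chosen independently of $\alpha$.
\end{theorem}
\begin{proof} Take a cell decomposition of $\mathbb R^{d+2}$ for the function $k(\alpha,y,s)$. On the cells whose fibres over $\alpha$ are open in $\mathbb R^2$, the function $k\,\partial_y\partial_sk-\partial_yk\,\partial_sk$ is defined and is definable. Refine the decomposition so that this function, where defined, and $k$ itself have constant sign (possibly zero) on each cell. Then refine the underlying decomposition of $\mathbb R^{d+1}$ so that, on each of its cells whose fibres are open intervals, the $y$-derivatives of the bounding functions have constant sign.

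Now fix $\alpha$. The non-empty fibres of the cells are bands and arcs, their number is at most the number of cells, and $k$ is continuous on each. Discard those on which $k=0$. On each remaining band $\partial_y\partial_s\log k$ has constant sign, and (\ref{mixed}) gives \ref{sign}.
\end{proof}

Tameness does not require a formula, or even continuity.

\begin{example} The following kernels are tame.

(a) \emph{Convolution kernels} $\varphi(y-s)$, where $\mathbb R$ is divided by finitely many points into open intervals on each of which $\varphi$ is zero, or is positive and log-convex, or is positive and log-concave. Indeed, $y-s$ and $z-t$ lie between $y-t$ and $z-s$ and have the same sum. In particular, every completely monotone Volterra kernel and every Riemann-Liouville kernel is $(1,1)$-tame.

(b) \emph{Oinarov kernels}. These live on the band $\{s<y\}$ and satisfy
\[
c^{-1}k(y,s)\le k(y,x)+k(x,s)\le c\,k(y,s),\quad s<x<y.
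\]
For $s<t<y<z$, set $\alpha=k(t,s)$, $\beta=k(y,t)$ and $\gamma=k(z,y)$. The inequality $\beta(\alpha+\beta+\gamma)\le(\alpha+\beta)(\beta+\gamma)$ gives (\ref{Mrev}) with $D=c^4$.

(c) \emph{Kernels of potential type} on $\{s<y\}$. These increase as $[s,y]$ shrinks and satisfy $\min(k(y,x),k(x,s))\le Dk(y,s)$ for $s<x<y$. If $s<t<y<z$, the larger of $k(y,s)$ and $k(z,t)$ is at most $k(y,t)$ and the smaller is at most $Dk(z,s)$. This gives (\ref{M}).
\end{example}

\section{Doubly Stochastic Monge Kernels}\label{S3}

In this section $\lambda$ and $\mu$ are probability measures on $\mathbb R$ and $\kappa$ is a kernel that is $D$-Monge on $\Omega$. We assume that $\kappa$ is \emph{doubly stochastic}, meaning that
\[
\int\kappa(y,s)\,d\lambda(s)\le1\quad\mbox{and}\quad\int\kappa(y,s)\,d\mu(y)\le1
\]
for all $y$ and all $s$, respectively, with equality almost everywhere. Let $P$ be the operator with kernel $\kappa$ and let $\pi$ be the probability measure $\kappa(y,s)\,d\mu(y)\,d\lambda(s)$.

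\subsection{Crossing Chords}

Define
\begin{align*}
u(z,s)&=\int_{[z,\infty)}\kappa(y,s)\,d\mu(y),\\
\Phi(z,s)&=\pi\{(y,t):y\ge z,\ t\ge s,\ (z,t)\in\Omega\}=\int_{[s,\infty)\cap B(z)}u(z,t)\,d\lambda(t),\\
\Psi(z,s)&=\pi\{(y,t):y\le z,\ t\le s,\ (y,s)\in\Omega\}.
\end{align*}
When $\Omega=\{s<y\}$, $u(z,s)$ is the probability that a chord starting at $s$ reaches $z$. The numbers $\Phi(z,s)$ and $\Psi(z,s)$ are the masses of the chords that cross $(z,s)$ on the right and on the left. The transformation (\ref{dagger}) interchanges $\Phi$ and $\Psi$.

Our first lemma is a version of the standard fact that an ordering of likelihood ratios implies an ordering of hazard rates.

\begin{lemma}\label{hazard} Suppose $t\le s$.
\begin{enumerate}[label=(\roman*)]
\item\label{h1} If $(z,s)\in\Omega$, then $\kappa(z,t)u(z,s)\le D\kappa(z,s)u(z,t)$.
\item\label{h2} If $(y,s)\in\Omega$ and $y\le z$, then $u(y,t)u(z,s)\le Du(z,t)$.
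\end{enumerate}
\end{lemma}
\begin{proof} If $(y_1,s)\in\Omega$ and $y_1\le z_1$, then (\ref{M}) reads
\[
\kappa(y_1,t)\kappa(z_1,s)\le D\kappa(y_1,s)\kappa(z_1,t).
\]
Taking $y_1=z$ and integrating over $z_1\ge z$ gives \ref{h1}. Integrating instead over $y\le y_1<z\le z_1$ gives
\[
(u(y,t)-u(z,t))u(z,s)\le D(u(y,s)-u(z,s))u(z,t).
\]
Since $D\ge1$ and $u(y,s)\le1$, this implies \ref{h2}.
\end{proof}

The next theorem splits the constant function $1$ into bounded multiples of truncated rows, in such a way that $P$ does not, on average, disperse them.

\begin{theorem}\label{cross} Suppose $\pi\{\Psi\le\Phi\}\ge1/2$. Let $\theta$ be the measure on $\mathbb R\times\mathbb Z$ that equals $2^n\mu$ on $\mathbb R\times\{n\}$. There are intervals $J(z,n)$, possibly empty, such that
\[
\psi_{z,n}(s)=2^{-n}\kappa(z,s)\chi_{J(z,n)}(s)
\]
is a Borel function of $(z,n,s)$ and
\begin{enumerate}[label=(\roman*)]
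\item\label{c1} $\psi_{z,n}(s)\le2$ almost everywhere with respect to $\theta\times\lambda$;
\item\label{c2} $\int\psi_{z,n}(s)\,d\theta(z,n)\le1$ for every $s$; and
\item\label{c3} $\iint(P\psi_{z,n}(y))^2\,d\mu(y)\,d\theta(z,n)\ge\gamma$, where $\gamma=10^{-10}/(4D^3)$.
\end{enumerate}
\end{theorem}
\begin{proof} First we construct the intervals. Let $\rho_0=\kappa/u$ where $u>0$ and $\rho_0=0$ elsewhere. Set
\[
\rho(z,s)=\esssup_{t\le s}\rho_0(z,t),
\]
the essential supremum being taken with respect to $\lambda$. This is non-decreasing in $s$. It is Borel, because $\rho(z,s)>c\ge0$ exactly when $\lambda\{t\le s:\rho_0(z,t)>c\}>0$. For each $z$ we have $\rho_0(z,s)\le\rho(z,s)$ for $\lambda$-almost every $s$. Indeed, for each rational $c$, the set $W=\{s:\rho(z,s)\le c<\rho_0(z,s)\}$ satisfies $\lambda(W\cap(-\infty,s])=0$ for all $s\in W$ and is therefore null. Lemma \ref{hazard}\ref{h1} shows that, with $\infty\cdot0=0$,
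\begin{equation}\label{rhou}
\rho(z,s)u(z,s)\le D\kappa(z,s),\quad(z,s)\in\Omega.
\end{equation}
By (\ref{tails}), $u>0$ $\pi$-almost everywhere. Hence $0<\kappa/u\le\rho<\infty$ $\pi$-almost everywhere. Define
\[
J(z,n)=\{s\in B(z):2^n<\rho(z,s)\le2^{n+1}\}.
\]
For fixed $z$ these are disjoint intervals, so
\begin{equation}\label{sumpsi}
\sum_n2^n\psi_{z,n}(s)\le\kappa(z,s),\quad\mbox{with equality $(\mu\times\lambda)$-almost everywhere.}
\end{equation}
This gives \ref{c2}. Almost everywhere we have $\psi_{z,n}(s)\le2u(z,s)\le2$, which is \ref{c1}. We also record a consequence of (\ref{rhou}):
\begin{equation}\label{psilow}
\psi_{z,n}(s)\ge u(z,s)/D\quad\mbox{for all }s\in J(z,n).
\end{equation}

Next we express \ref{c3} as an expectation. For almost every $y$, let $Q_y$ be the quantile function of the probability measure $\kappa(y,\cdot)\lambda$. Choose $y$ at random according to $\mu$, choose $\xi$ independently and uniformly in $(0,1)$, and set $s=Q_y(\xi)$. Then choose $z$ according to $\kappa(\cdot,s)\mu$. Both $(y,s)$ and $(z,s)$ have law $\pi$, and $y$ and $z$ are conditionally independent given $s$. By (\ref{sumpsi}) there is almost surely a unique $n$ such that $s\in J(z,n)$, and the law of $(y,\xi,z,n)$ is
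\begin{equation}\label{law}
\psi_{z,n}(Q_y(\xi))\,d\mu(y)\,d\xi\,d\theta(z,n).
\end{equation}
Since $Q_y(\xi)$ has law $\lambda$, \ref{c1} shows that the density in (\ref{law}) is at most $2$ almost everywhere. Since $P\psi_{z,n}(y)=\int_0^1\psi_{z,n}\circ Q_y$, the integral in \ref{c3} is the expectation of $P\psi_{z,n}(y)$.

Let $\varepsilon=1/100$ and $\delta=\varepsilon^2/(4D)$. When $\xi\ge2\varepsilon$,
\[
P\psi_{z,n}(y)\ge\int_0^\delta\psi_{z,n}(Q_y(\xi-\eta))\,d\eta.
\]
Fix $\eta\in(0,\delta)$ and, when $\xi\ge2\varepsilon$, set $t=Q_y(\xi-\eta)$. Note that $t\le s$. Because $\gamma=\delta\varepsilon^3/D^2$, it is enough to prove that
\begin{equation}\label{goal}
\mathbb P\big(\xi\ge2\varepsilon\mbox{ and }\psi_{z,n}(t)\ge\varepsilon^2/D^2\big)\ge\varepsilon.
\end{equation}

Let $G$ be the event that
\[
\Psi(z,s)\le\Phi(z,s),\quad y\le z,\quad\xi\ge2\varepsilon,\quad u(z,s)\ge\varepsilon\quad\mbox{and}\quad u(y,t)\ge\varepsilon.
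\]
By (\ref{tails}), the conditional probability that $y\le z$, given $(z,s)$, is at least $1/4$ outside a set of $\pi$-measure at most $1/4$. So the first two conditions hold together with probability at least $(\frac12-\frac14)\frac14=\frac1{16}$. The third fails with probability $2\varepsilon$. By (\ref{tails}) again, $\pi\{u<\varepsilon\}\le\varepsilon$, so the fourth fails with probability at most $\varepsilon$. The law of $(y,t)$ on $\{\xi\ge2\varepsilon\}$ is dominated by $\pi$, so the same bound applies to the fifth. Thus
\[
\mathbb P(G)\ge\tfrac1{16}-4\varepsilon\ge2\varepsilon.
\]
Almost surely $(y,s)\in\Omega$, so Lemma \ref{hazard}\ref{h2} gives $u(z,t)\ge\varepsilon^2/D$ on $G$. In view of (\ref{psilow}), we will have (\ref{goal}) as soon as we show that the event
\[
G'=G\cap\{(y,s)\in\Omega,\ s\in J(z,n),\ t\notin J(z,n)\}
\]
has probability at most $\varepsilon$.

This is where the condition $\Psi\le\Phi$ is used. Fix $(z,n)$ and consider the pairs $(y,\xi)$ for which $G'$ occurs. The set $H=\{x:\rho(z,x)\le2^n\}$ is an initial segment of $\mathbb R$ lying to the left of $J(z,n)$, and on $G'$ we have $t\in H$ and $s\notin H$. Let $\ell(y)=\int_H\kappa(y,x)\,d\lambda(x)$. Then $Q_y^{-1}(H)$ is an initial segment of $(0,1)$ of length $\ell(y)$, so
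\[
\xi-\eta\le\ell(y)\le\xi.
\]
Therefore $\ell(y)\ge\varepsilon$, and for each $y$ the variable $\xi$ is confined to an interval of length $\eta$. Moreover, $y$ belongs to one of the sets
\[
Y_\sigma=\{y\le z:(y,\sigma)\in\Omega,\ \ell(y)\ge\varepsilon\},\quad\mbox{where }\sigma\in J(z,n)\mbox{ and }\Psi(z,\sigma)\le\Phi(z,\sigma).
\]
For each such $\sigma$ we have $H\subseteq(-\infty,\sigma]$ and $\rho(z,\cdot)>2^n$ on $[\sigma,\infty)$. Hence
\[
\varepsilon\mu(Y_\sigma)\le\Psi(z,\sigma)\le\Phi(z,\sigma)\le w(z,n)\equiv\int_{B(z)\setminus H}u(z,x)\,d\lambda(x).
\]
The sets $Y_\sigma$ increase as $\sigma$ decreases, so their union is the union of an increasing sequence of them and has measure at most $w(z,n)/\varepsilon$. Since $\sum_{2^n<\rho}2^n\le2\rho$, (\ref{rhou}) gives
\[
\int w\,d\theta\le2\iint_\Omega\rho u\,d\lambda\,d\mu\le2D.
\]
Finally, the density in (\ref{law}) is at most $2$, so
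\[
\mathbb P(G')\le\frac{2\eta}\varepsilon\int w\,d\theta\le\frac{4D\delta}\varepsilon=\varepsilon.
\]
This proves (\ref{goal}) and with it \ref{c3}.
\end{proof}

\subsection{Kernels that are Monge on the Whole Plane}

When $\Omega=\mathbb R^2$ we can find a single product set on which $\kappa$ is almost constant and which is as large as double stochasticity allows. This will be needed only for part \ref{mii} of Theorem \ref{mainthm}.

\begin{lemma}\label{product} Suppose $\Omega=\mathbb R^2$ and let $L=7D$. There exist $h>0$ and Borel sets $F$ and $G$ such that $L^{-3}h\le\kappa\le L^3h$ on $G\times F$ and $\min(\lambda(F),\mu(G))\ge1/(7Lh)$.
\end{lemma}
\begin{proof} Call $(y,s)$ \emph{central} if $\kappa(y,s)>0$, the integrals of $\kappa(y,\cdot)$ over $(-\infty,s]$ and $[s,\infty)$ are at least $1/7$, and so are the integrals of $\kappa(\cdot,s)$ over $(-\infty,y]$ and $[y,\infty)$. If $(y,s)$ is central, then
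\begin{equation}\label{central}
\kappa(y,t)\le L\kappa(y,s)\quad\mbox{and}\quad\kappa(z,s)\le L\kappa(y,s)\quad\mbox{for all }t\mbox{ and }z.
\end{equation}
To see this, note that by (\ref{M}), $\kappa(y,t)\kappa(z,s)\le D\kappa(y,s)\kappa(z,t)$ whenever $(z-y)(t-s)\le0$. Fix one of $t$ and $z$ and integrate in the other over a half line on which this holds.

For a central point $(y_0,s_0)$ set
\[
F=\{s\le s_0:(y_0,s)\mbox{ is central}\},\qquad G=\{z\ge y_0:(z,s_0)\mbox{ is central}\}.
\]
By (\ref{tails}), the points that are not central have $\pi$-measure at most $4/7$. The central points for which $\int_F\kappa(y_0,\cdot)\,d\lambda<1/7$ have measure at most $1/7$, and so do those for which $\int_G\kappa(\cdot,s_0)\,d\mu<1/7$. Choose $(y_0,s_0)$ outside these three sets and let $h=\kappa(y_0,s_0)$.

Let $s\in F$ and $z\in G$. By (\ref{central}), both $\kappa(y_0,s)$ and $\kappa(z,s_0)$ lie in $[h/L,Lh]$. This gives the lower bound for $\lambda(F)$ and $\mu(G)$. Also $\kappa(z,s)\le L\kappa(y_0,s)\le L^2h$, and (\ref{M}) gives $\kappa(z,s)\ge\kappa(y_0,s)\kappa(z,s_0)/(Dh)\ge L^{-3}h$.
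\end{proof}

\section{Norms of Operators with Monge Kernels}\label{S4}

In this section $\lambda$ and $\mu$ are finite measures on $\mathbb R$ and $k$ is a bounded kernel that is $D$-Monge on $\Omega$. Thus $\|K\|<\infty$. The estimates we seek are trivial if $\|K\|=0$, so we suppose $\|K\|>0$.

\subsection{The Transition to Doubly Stochastic Form}

The equations satisfied by an extremal function of a positive operator are classical; see \cite{HoS}. We use them to normalize the kernel.

\begin{lemma}\label{normal} There are bounded, non-negative Borel functions $f$ and $g$ such that $\|f\|_{L^p_\lambda}=\|g\|_{L^{q'}_\mu}=1$ and, everywhere,
\begin{equation}\label{EL}
Kf=\|K\|g^{q'-1}\quad\mbox{and}\quad K^*g=\|K\|f^{p-1}.
\end{equation}
For such $f$ and $g$, let $\lambda_1=f^p\lambda$, $\mu_1=g^{q'}\mu$, and
\[
\kappa(y,s)=\|K\|^{-1}g(y)^{1-q'}k(y,s)f(s)^{1-p},
\]
taking $\kappa(y,s)=0$ when $g(y)f(s)=0$. Then $\kappa$ is $D$-Monge on $\Omega$ and is doubly stochastic with respect to $\lambda_1$ and $\mu_1$.
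\end{lemma}
\begin{proof} Take a maximizing sequence of non-negative unit vectors $f_j$ that converges weakly in $L^p_\lambda$ to some $f\ge0$. Then $Kf_j\to Kf$ pointwise and boundedly, so $\|Kf\|_{L^q_\mu}=\|K\|$ and $\|f\|_{L^p_\lambda}=1$. Define $g$ by the first equation in (\ref{EL}). Then $\|g\|_{L^{q'}_\mu}=1$ and $\int fK^*g\,d\lambda=\|K\|\ge\|K^*g\|_{L^{p'}_\lambda}$. The case of equality in H\"older's inequality gives the second equation almost everywhere. Redefining $f$ on a null set makes it hold everywhere and does not change $Kf$. By (\ref{EL}), the rows of $\kappa$ have integral one where $g>0$ and the columns have integral one where $f>0$. The other rows and columns vanish.
\end{proof}

As in Section \ref{S3}, $P$ will denote the operator with kernel $\kappa$, now taken with respect to $\lambda_1$.

\subsection{Testing on Rows and Columns}

The division into two cases below is reminiscent of Treil's proof \cite{Treil} of the two-weight theorem for positive dyadic operators, although the quantities compared are different.

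\begin{theorem}\label{mongetest} There is a constant $C$, depending only on $p$, $q$ and $D$, such that $\|K\|\le C\max(T(k),T^*(k))$.
\end{theorem}
\begin{proof} Form $\kappa$ as in Lemma \ref{normal}. At least one of $\{\Psi\le\Phi\}$ and $\{\Phi\le\Psi\}$ has $\pi$-measure at least $1/2$. Replace $k$ by $k^\dagger$, $(p,q)$ by $(q',p')$, and $\lambda,\mu,f,g$ by the reflections of $\mu,\lambda,g,f$. This preserves the norm and (\ref{EL}), turns $\kappa$ into $\kappa^\dagger$, and interchanges $\Phi$ with $\Psi$ and $T$ with $T^*$. So it suffices to assume $\pi\{\Psi\le\Phi\}\ge1/2$ and prove that $\|K\|\le CT(k)$.

Let $\psi_{z,n}$, $\theta$ and $\gamma$ be given by Theorem \ref{cross} and set $\phi_{z,n}=f\psi_{z,n}^{p'-1}$. Since $(p-1)(p'-1)=1$, $\phi_{z,n}$ is a constant multiple of $k(z,\cdot)^{p'-1}\chi_{J(z,n)}\chi_{\{f>0\}}$. But $K^*g=0$ on $\{f=0\}$, so by Tonelli's theorem, for $\mu_1$-almost every $z$, $k(z,\cdot)$ vanishes $\lambda$-almost everywhere on $\{f=0\}$. Thus, after discarding a $\theta$-null set of pairs $(z,n)$, each $\phi_{z,n}$ agrees $\lambda$-almost everywhere with a row test and each $\psi_{z,n}$ is at most $2$ $\lambda_1$-almost everywhere. Also,
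\begin{equation}\label{cost}
\int\|\phi_{z,n}\|_{L^p_\lambda}^p\,d\theta=\iint\psi_{z,n}^{p'}\,d\lambda_1\,d\theta\le2^{p'-1}.
\end{equation}

Say that $(z,n)$ \emph{covers} $y$ if $P\psi_{z,n}(y)\ge\gamma/2$. In that case $g(y)>0$ and the set where $\psi_{z,n}\ge\gamma/4$ has measure at least $\gamma/8$ with respect to $\kappa(y,\cdot)\lambda_1$. So, with $c=(\gamma/4)^{p'-1}\gamma/8$,
\begin{equation}\label{gain}
K\phi_{z,n}(y)=\|K\|g(y)^{q'-1}P(\psi_{z,n}^{p'-1})(y)\ge c\|K\|g(y)^{q'-1}.
\end{equation}
Let $m(y)$ be the $\theta$-measure of the set of pairs that cover $y$. By Theorem \ref{cross}, $P\psi_{z,n}(y)\le2$ and $\int P\psi_{z,n}(y)\,d\theta\le1$. It follows that $m(y)\le2/\gamma$ and
\[
\gamma\le\iint(P\psi_{z,n})^2\,d\mu_1\,d\theta\le\frac\gamma2+4\int m\,d\mu_1.
\]
Thus $\int m\,d\mu_1\ge\gamma/8$. Restrict $\theta$ to $|n|\le n_0$ and redefine $m$ accordingly, taking $n_0$ so large that $\int m\,d\mu_1\ge\gamma/10$. Now $\theta$ has finite total mass $\Theta\ge1$.

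Choose $M=\lceil\Theta\rceil$ pairs $(z,n)$ independently according to $\theta/\Theta$ and let $\phi_1,\dots,\phi_M$ be the corresponding tests. Let $X=\sum_i\|\phi_i\|_{L^p_\lambda}^p$ and let $Z$ be the $\mu_1$-measure of the set of points covered by at least one of the chosen pairs. By (\ref{cost}), $\mathbb EX\le2^{p'}$. A given $y$ is covered with probability
\[
1-(1-m(y)/\Theta)^M\ge1-e^{-m(y)}\ge\frac{m(y)}{1+m(y)}\ge\frac\gamma3m(y),
\]
so $\mathbb EZ\ge2\beta$, where $\beta=\gamma^2/60$. Since $Z\le1$ and $\mathbb P(X>2^{p'}/\beta)\le\beta$, there is an outcome for which $X\le2^{p'}/\beta$ and $Z\ge\beta$. For this outcome (\ref{gain}) and the identity $(q'-1)q=q'$ yield
\[
c\|K\|\beta^{1/q}\le\big\|\max_iK\phi_i\big\|_{L^q_\mu}\le T(k)(2^{p'}/\beta)^{1/p}.
\]
The numbers $c$ and $\beta$ depend only on $p$ and $D$, so this is the required estimate.
\end{proof}

\subsection{Flat Rectangles}

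The second half of the next proof is the bisection argument of Christ and Kiselev \cite{CK}.

\begin{theorem}\label{mongeflat} Suppose $p<q$. Let $A$ be the supremum of $A(R)$ over all flat rectangles $R$ such that $k$ is positive at the corners of $R$. Then
\[
\|K\|\le7(7D)^4(1-2^{1/q-1/p})^{-1}A.
\]
\end{theorem}
\begin{proof} First suppose $\Omega=\mathbb R^2$ and apply Lemma \ref{product} to the kernel $\kappa$ of Lemma \ref{normal}. Let $R=[y_1,y_2]\times[s_1,s_2]$ have its corners in $G\times F$. At the corners $k$ is positive and has the same cross ratio as $\kappa$, so
\[
k(y_1,s_2)k(y_2,s_1)\le L^{12}k(y_1,s_1)k(y_2,s_2).
\]
For $(y,s)\in R$, three applications of (\ref{M}) give
\begin{align*}
k(y_1,s_1)k(y,s)&\le Dk(y_1,s)k(y,s_1),\\
k(y_1,s)k(y,s_2)&\le Dk(y_1,s_2)k(y,s),\\
k(y,s_1)k(y_2,s_2)&\le Dk(y,s_2)k(y_2,s_1).
\end{align*}
Together these four inequalities show that
\[
D^{-2}L^{-12}k(y,s_1)k(y_1,s)\le k(y_1,s_1)k(y,s)\le Dk(y,s_1)k(y_1,s).
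\]
Since $(D^3L^{12})^2\le\Delta$, the rectangle $R$ is flat. An increasing sequence of such rectangles covers $G\times F$, so
\begin{align*}
A&\ge\bigg(\int_G\bigg(\int_Fk^{p'}\,d\lambda\bigg)^{q/p'}d\mu\bigg)^{1/q}
=\|K\|\bigg(\int_G\bigg(\int_F\kappa^{p'}\,d\lambda_1\bigg)^{q/p'}d\mu_1\bigg)^{1/q}\\
&\ge\|K\|L^{-3}h\,\lambda_1(F)^{1/p'}\mu_1(G)^{1/q}\ge\|K\|/(7L^4).
\end{align*}
In the last step we used $1/p'+1/q\le1$ and the fact that $\lambda_1(F)$ and $\mu_1(G)$ lie between $1/(7Lh)$ and $1$.

Now let $\Omega$ be arbitrary and let $f$ be as in Lemma \ref{normal}. Choose a median $c$ of $f^p\lambda$, so that $f_-=f\chi_{(-\infty,c)}$ and $f_+=f\chi_{(c,\infty)}$ have norm at most $2^{-1/p}$. Let $Y_1=\{y:(y,c)\in\Omega\}$ and $E=Y_1\times(-\infty,c]$. Then $E$ is a rectangle in $\Omega$, so $k\chi_E$ is $D$-Monge on $\mathbb R^2$. A rectangle with its corners in $E$ is contained in $E$, so the first part of the proof gives $\|K_E\|\le7L^4A$. If $y\notin Y_1$ then $B(y)\subseteq(-\infty,c)$. Therefore
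\[
Kf=K_Ef+\big(\chi_{Y_1}Kf_++\chi_{\mathbb R\setminus Y_1}Kf_-\big).
\]
Taking norms, we get $\|K\|\le7L^4A+2^{1/q-1/p}\|K\|$. Since $\|K\|$ is finite, the theorem follows.
\end{proof}

\section{Inequalities with Tame Kernels}\label{S5}

Fix an $(N,D)$-tame kernel $k$. Call a Borel set $E$ \emph{elementary} if it lies in a compact subset of one piece, its horizontal and vertical sections are intervals or empty, and $k\chi_E$ becomes $D$-Monge on some Hardy set after reflecting none, one or both of the axes. Reflections do not affect norms, testing constants or flatness. So Theorems \ref{mongetest} and \ref{mongeflat} apply to $k\chi_E$, with $\mu$ and $\lambda$ restricted to compact intervals that contain the projections of $E$.

A \emph{chain} is a finite union of elementary sets whose projections on each axis are pairwise disjoint. The points $c_j$ in the next proof are chosen in the way that is customary for operators with two variable limits; compare \cite{HS}.

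\begin{lemma}\label{chains} Every compact subset of a band of $k$ is contained in the union of two chains.
\end{lemma}
\begin{proof} Let the band be $\{y\in I,\ a_0(y)<s<b_0(y)\}$. Choose an interval $[y_0,y_*]\subseteq I$ that contains the projection of the compact set. For $m$ sufficiently large, the functions $a=\max(a_0,-m)+1/m$ and $b=\min(b_0,m)-1/m$ satisfy $a<b$ on $[y_0,y_*]$, and the given set is contained in
\[
W=\{(y,s):y_0\le y\le y_*,\ a(y)\le s\le b(y)\}.
\]
This is a compact subset of the band, and $a$ and $b$ are finite, continuous and monotone.

If $a$ and $b$ are monotone in opposite senses, the intervals $[a(y),b(y)]$ are nested and have a common point $c_0$. In this case put $I_0=[y_0,y_*]$. Otherwise we may suppose, after a reflection, that both are non-decreasing. Define
\[
c_j=b(y_j)\quad\mbox{and}\quad y_{j+1}=\max\{y\le y_*:a(y)\le c_j\},\quad j=0,1,\dots.
\]
If $y_{j+1}<y_*$ then $a(y_{j+1})=c_j$, so $c_{j+1}\ge c_j+\min(b-a)$. Hence $y_*$ is reached after finitely many steps. Put $I_0=[y_0,y_1]$, $I_j=(y_j,y_{j+1}]$ for $j\ge1$, and $c_{-1}=-\infty$. Then
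\[
c_{j-1}<a(y)\le c_j\le b(y)\le c_{j+1},\quad y\in I_j.
\]
In both cases $W$ is the union of the sets
\[
E_j^-=\{y\in I_j,\ a(y)\le s\le c_j\}\quad\mbox{and}\quad E_j^+=\{y\in I_j,\ c_j<s\le b(y)\}.
\]
The $E_j^-$ have pairwise disjoint projections on each axis, and so do the $E_j^+$. It remains to see that each of these sets is elementary.

After reflections, each has the form $E=(I'\times J')\cap\Omega$, where $I'$ and $J'$ are intervals and $\Omega$ is a Hardy set. In particular, its sections are intervals. Suppose $y\le z$ are in $I'$, $s\le t$ are in $J'$, and $(y,t)\in\Omega$. Then $[y,z]\times[s,t]\subseteq E$. Each reflection interchanges (\ref{M}) and (\ref{Mrev}), so one of the two holds on all such rectangles. If it is (\ref{M}), then $k\chi_E$ is $D$-Monge on $\Omega$. If it is (\ref{Mrev}), then $k\chi_E$ satisfies (\ref{Mrev}) for all $y\le z$ and $s\le t$, because the left-hand side vanishes unless $(y,t)$ and $(z,s)$ are in $E$. One more reflection then makes $k\chi_E$ $D$-Monge on $\mathbb R^2$.
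\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}] If $\phi_1,\dots,\phi_n$ are non-negative and $\sum_i\|\phi_i\|_{L^p_\lambda}^p\le1$, then $\max_i\phi_i$ has norm at most one and $\max_iK\phi_i\le K(\max_i\phi_i)$. So $T(k)\le\|K\|$, and in the same way $T^*(k)\le\|K\|$.

Let $R=I\times J$ be a flat rectangle in one piece, with $A(R)>0$. Set $V(y)=\|k(y,\cdot)\chi_J\|_{L^{p'}_\lambda}$, which is finite for $y\in I$. Choose $x\in I$ with $V(x)>0$ and let $\phi=k(x,\cdot)^{p'-1}\chi_J$. For $(y,s)\in R$, multiply the inequality $k(y,s)k(x,t)\le\Delta k(y,t)k(x,s)$ by $\phi(t)$ and integrate in $t$ to get
\[
k(y,s)V(x)^{p'}\le\Delta K\phi(y)k(x,s).
\]
Taking norms in $s$ gives $V(y)\|\phi\|_{L^p_\lambda}\le\Delta K\phi(y)$ for $y\in I$. Hence $A(k)\le\Delta T(k)$. This establishes all the lower bounds for $\|K\|$.

Next we prove the upper bounds for a chain $E=\cup_jE_j$. The projections of the $E_j$ are disjoint, so H\"older's inequality gives
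\begin{equation}\label{direct}
\|K_E\|\le\big\|(\|K_{E_j}\|)_j\big\|_{\ell^r}.
\end{equation}
Because the sections of $E_j$ are intervals, each row test for $k\chi_{E_j}$ is a row test for $k$. For each $j$ take a family of tests that is admissible in the definition of $T(k\chi_{E_j})$ and multiply it by $\alpha_j\ge0$, where $\sum_j\alpha_j^p\le1$. The union of these families is admissible for $T(k)$. Since $K\ge K_{E_j}$ and the operators $K_{E_j}$ produce functions with disjoint supports, $\sum_j\alpha_j^qT(k\chi_{E_j})^q\le T(k)^q$. Taking the supremum over the $\alpha_j$ yields the first of the inequalities
\[
\big\|(T(k\chi_{E_j}))_j\big\|_{\ell^r}\le T(k),\qquad\big\|(T^*(k\chi_{E_j}))_j\big\|_{\ell^r}\le T^*(k).
\]
The second is proved in the same way, as $1/p'-1/q'=1/q-1/p$. Now (\ref{direct}) and Theorem \ref{mongetest} show that
\begin{equation}\label{chain1}
\|K_E\|\le C(T(k)+T^*(k)).
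\end{equation}
A rectangle with its corners in $E_j$ is contained in $E_j$, again because the sections of $E_j$ are intervals. So if $p<q$, in which case $r=\infty$, (\ref{direct}) and Theorem \ref{mongeflat} show that
\begin{equation}\label{chain2}
\|K_E\|\le CA(k).
\end{equation}

Finally, let $W$ be a piece of $k$. If $W$ is a band, then it is an increasing union of compact sets, and Lemma \ref{chains} and the monotone convergence theorem extend (\ref{chain1}) and (\ref{chain2}) to $K_W$, with $2C$ in place of $C$. If $W$ is a horizontal or vertical segment, then its compact subsegments are elementary, since for them (\ref{M}) holds trivially on $\mathbb R^2$. If $W$ is the graph of a strictly monotone function, then only the countably many points $(y,s)\in W$ with $\lambda\{s\}>0$ contribute to $K_W$, and any finite set of them is a chain. So monotone convergence gives the same bounds for arcs. Summing over the $N$ pieces proves both \ref{mi} and \ref{mii}.
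\end{proof}

We close with two examples. The first shows that when $p=q$ the norm is not controlled by $T(k)$ alone, and so is not controlled by $A(k)$ either. It also shows that the Hardy operator on a tree has a Monge kernel.

\begin{example} Label the vertices of a finite rooted tree by integers in depth-first order, so that the descendants of each vertex follow it consecutively. Let $k(y,s)=1$ if $s$ is a proper ancestor of $y$ and let $k=0$ elsewhere in $\mathbb R^2$. Suppose $s\le t<y\le z$ and $k(y,s)k(z,t)=1$. Then $y$ is a descendant of $t$, and $t$ is $s$ or a descendant of $s$, so $k(y,t)k(z,s)=1$. Thus $k$ is $(1,1)$-tame.

Take the binary tree of depth $n$ and $p=q$. Let $\mu$ be the uniform probability measure on the leaves and let $\lambda$ give mass $2^{j(p'-1)}$ to each vertex of depth $j<n$. Then $\|K^*1\|_{L^{p'}_\lambda}^{p'}=n$, so $\|K\|\ge n^{1/p'}$. A row test is a multiple of the characteristic function $\phi$ of part of a branch. If its deepest vertex has depth $j$, then
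\[
\|\phi\|_{L^p_\lambda}\ge2^{j(p'-1)/p}\quad\mbox{and}\quad
\|K\phi\|_{L^p_\mu}\le\sum_{i\le j}2^{i(p'-1)}2^{-i/p}=\sum_{i\le j}2^{i(p'-1)/p}.
\]
So $T(k)$ is bounded independently of $n$.
\end{example}

The second shows that smoothness is no substitute for tameness.

\begin{example} Let $p=q$ and let $k$ be the incidence matrix of a finite projective plane with $d$ points on each line. Use counting measures. Testing on a constant function gives $\|K\|\ge d$. A row test is a multiple of the characteristic function $\phi$ of $j\le d$ collinear points, and $\|K\phi\|_p^p\le j^p+jd$. The same applies to columns, so $T(k)$ and $T^*(k)$ are at most $2d^\sigma$, where $\sigma=\max(1/p,1/p')<1$.

Let $(k_{ij})$ be the direct sum of the matrices $d^{-\sigma}k$ along a sequence $d\to\infty$. Choose a smooth $\varphi\ge0$ with compact support in $(-1/2,1/2)$ and $\varphi(0)=1$. With counting measure on the integers for $\lambda$ and $\mu$, the $C^\infty$ kernel $\sum_{i,j}k_{ij}\varphi(y-i)\varphi(s-j)$ satisfies both testing conditions, but its operator is unbounded.
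\end{example}

\end{document}
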